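\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assert}{Assertion}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\specess}{\spec_{\mathrm{ess}}}
\newcommand{\csa}{\mathscr C^{\mathrm{sa}}}
\newcommand{\cfsa}{\mathscr{CF}^{\mathrm{sa}}}
\newcommand{\bfsa}{\mathscr{BF}^{\mathrm{sa}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Uniqueness of the spectral flow]{A Short Proof of the Uniqueness of the
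Spectral Flow for Unbounded Self--adjoint Fredholm Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lesch proved that additivity, homotopy invariance and the value on a single path
determine the spectral flow of graph continuous paths of self--adjoint Fredholm
operators. We give a short proof of this theorem. It applies the spectral theorem
to one operator at a time, and it obtains Phillips' formula for the spectral flow
directly from the axioms.

The same argument covers bounded operators, the Riesz metric, operators with a
fixed domain, and matrices.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a separable complex Hilbert space, of infinite dimension except
in Subsection \ref{sec-W}. The bounded self--adjoint Fredholm operators on $H$ with
essential spectrum on both sides of $0$ form a space $\bfsa_*$, whose fundamental
group is $\Z$ by a theorem of Atiyah and Singer \cite{AS}. The isomorphism is given
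by the spectral flow of Atiyah, Patodi, and Singer \cite{APS}, the signed number of
eigenvalues passing through $0$. We use the definition of Phillips \cite{Phi}, which
Boo{\ss}--Bavnbek, Lesch, and Phillips \cite{BLP} extended to graph continuous paths
of unbounded operators.

\begin{dfn}\label{def-SF}
For a self--adjoint operator $T$ and $\eps\ge 0$ put
\[
   N(T,\eps):=\rank 1_{[0,\eps)}(T).
\]
Given a path $f$ of self--adjoint Fredholm operators, take $0=t_0<\dots<t_n=1$ and
$\eps_1,\dots,\eps_n>0$ such that, for $t_{j-1}\le t\le t_j$, the spectrum of $f(t)$
misses $\pm\eps_j$ and its essential spectrum misses $[-\eps_j,\eps_j]$. The
\emph{spectral flow} of $f$ is
\begin{equation}\label{eq-SF}
   \SF(f):=\sum_{j=1}^n\bigl(N(f(t_j),\eps_j)-N(f(t_{j-1}),\eps_j)\bigr).
\end{equation}
\end{dfn}

The sum is independent of the choices, additive, and homotopy invariant
\cite{Phi,BLP}. None of these three facts is used below.

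Lesch \cite[Thm.~5.9]{Les} proved the converse: an additive, homotopy invariant,
integer valued function of paths with invertible endpoints equals $\SF$ as soon as
it takes the value $1$ on one standard path (Theorem \ref{main} below). His proof
follows the spectral subspace of the small eigenvalues along the path and
trivializes it by a continuous family of unitaries. It then brings the path into a
block normal form and appeals to a separate uniqueness theorem for matrices. See
also the account in \cite{Wat}.

There is a second route, through homotopy theory; cf.\ Doll, Schulz--Baldes, and
Waterstraat \cite[Ch.~8]{DSW}. It rests on knowing the fundamental group, which for
the graph topology is due to Joachim \cite{Joa} and was reproved by Prokhorova
\cite{Pro}. Characterizations involving a direct sum axiom were given by Robbin and
Salamon \cite{RS} for a fixed, compactly embedded domain, and by Ciriza, Fitzpatrick,
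and Pejsachowicz \cite{CFP} for bounded operators. An equivariant version of the
latter is in \cite{IJSW}.

Our proof has three steps. First, all paths on which one eigenvalue crosses $0$
upwards, while the rest of the operator stays fixed, are homotopic. Second, a scalar
shift $T-\lambda$ is the diagonal of a cube whose edges are such crossings or paths
of invertible operators. Third, any path $f$ is homotopic to a staircase made of
scalar shifts and the invertible pieces $f(t)-\eps_j$. Adding up the stairs gives
\eqref{eq-SF}. Thus we need no continuity of spectral projections, no trivialization
along the path, no theorem for matrices, and no homotopy groups.

Several ingredients have a history. The staircase is the familiar picture behind
Definition \ref{def-SF}; cf.\ \cite[Ch.~17]{BW}. The work closest in spirit is that
of Starostka and Waterstraat \cite[Sec.~4]{SW} on paths with arbitrary endpoints. As
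we recall it, their normalization prescribes the invariant on short scalar shifts of
\emph{every} operator, and we claim no novelty for the idea of reducing to such
shifts. In Lesch's theorem only one value is given, and our first two steps derive
the others from it. Proposition \ref{connected}, which the first step needs, is known
\cite[Prop.~5.8]{Les}. We include a proof that combines the passage to inverses in
\cite[Sec.~4]{Pro} with the use of operators without eigenvalues in
\cite[Thm.~1.10]{BLP}.

Section \ref{sec-top} contains the two facts about the graph topology that we need.
Section \ref{sec-unique} proves the theorem, and then the uniqueness statements of
\cite{Les} for the Riesz metric, for a fixed domain, and for matrices. For
completeness, the Appendix recalls why the choices in Definition \ref{def-SF} can be
made.

\section{The graph topology on self--adjoint operators}\label{sec-top}

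\subsection*{Notations}
We write $\csa$ for the set of all self--adjoint operators in $H$, bounded or not,
and $\cfsa$ for the Fredholm operators among them. An operator is \emph{invertible}
if it has a bounded, everywhere defined inverse, and $GX$ is the set of invertible
elements of $X$. The graph topology is given by the metric
\[
   d_G(T_1,T_2):=\|(T_1+i)^{-1}-(T_2+i)^{-1}\|.
\]
The space $\bfsa_*$ and the unitary group carry the norm topology.

A bounded self--adjoint Fredholm operator has an invertible self--adjoint image in
the Calkin algebra, and the spectrum of this image varies continuously. Hence a norm
continuous path of such operators which starts in $\bfsa_*$ stays there. We use this
without further mention.

\begin{lemma}\label{operations}
The operations
\[
   (T,\lambda)\mapsto T-\lambda,\qquad (T_1,T_2)\mapsto T_1\oplus T_2,\qquad
   (U,T)\mapsto UTU^*,
\]
with $\lambda$ real and $U$ unitary, are graph continuous. On bounded operators they
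are norm continuous.
\end{lemma}

\begin{proof}
Put $R=(T+i)^{-1}$. Then $I-\lambda R=(T-\lambda+i)R$ is invertible and
$(T-\lambda+i)^{-1}=R(I-\lambda R)^{-1}$. Taking resolvents commutes with the other
two operations. The last claim is clear.
\end{proof}

\begin{prop}\label{connected}
The spaces $(G\csa,d_G)$ and $G\bfsa_*$ are path connected.
\end{prop}

\begin{proof}
If $A$ is bounded, self--adjoint and injective, then $A^{-1}\in G\csa$ and
$(A^{-1}+i)^{-1}=A(I+iA)^{-1}$. So the inverses of a norm continuous path of such
operators form a path in $G\csa$.

Let $S\in G\csa$ and $J:=\sgn S$. The operators
\begin{equation}\label{eq-As}
   A_s:=(1-s)S^{-1}+sJ=J\bigl((1-s)|S|^{-1}+s\bigr),\qquad 0\le s\le 1,
\end{equation}
are injective, so $A_s^{-1}$ joins $S$ to the symmetry $J$. If $S$ is bounded, every
$A_s$ is invertible and this path is norm continuous.

If $S\in G\bfsa_*$, both eigenspaces of $J$ have infinite dimension. Any two such
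symmetries are conjugate by a unitary $e^{iB}$ with $B$ bounded and self--adjoint,
and conjugation by $e^{isB}$ joins them. This settles $G\bfsa_*$.

For $G\csa$, identify $H$ with $L^2[0,1]$ and consider multiplication by
\[
   x\mapsto 2s-1+s(1-s)x,\qquad 0\le s\le 1.
\]
Each of these functions has at most one zero. The operators are therefore injective,
and their inverses join $-I$ to $I$. At least one eigenspace of $J$ has infinite
dimension. The same construction on that eigenspace reverses the sign of $J$ there,
and so joins $J$ to $I$ or to $-I$.
\end{proof}

\section{Uniqueness of the spectral flow}\label{sec-unique}

\subsection{The axioms}
Let $X$ be a space of self--adjoint Fredholm operators and $Y:=GX$. As in \cite{Les},
$\Omega(X,Y)$ is the set of continuous paths $[0,1]\to X$ with both endpoints in $Y$.
Paths on other compact intervals are rescaled affinely.

\begin{dfn}
A map $\mu:\Omega(X,Y)\to\Z$ satisfies
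\begin{enumerate}
\item \emph{Concatenation} if $\mu(f*g)=\mu(f)+\mu(g)$ whenever $f(1)=g(0)$;
\item \emph{Homotopy} if $\mu$ is unchanged by homotopies in $X$ during which the
endpoints remain in $Y$.
\end{enumerate}
\end{dfn}

By \emph{Homotopy}, reparametrizing a path does not change $\mu$.

\begin{lemma}\label{formal}
Such a map vanishes on paths in $Y$, and it changes sign when a path is reversed.
\end{lemma}

\begin{proof}
A constant path $c$ equals $c*c$, so $\mu(c)=0$. A path $f$ in $Y$ is homotopic to a
constant path via $f(st)$. Any path followed by its reverse is homotopic to a
constant path with the endpoints fixed.
\end{proof}

\begin{dfn}
A \emph{simple crossing} is a path in $X$ of the form
\[
   t\mapsto tP\oplus S,\qquad \alpha\le t\le\beta,
\]
where $\alpha<0<\beta$, $P$ is an orthogonal projection of rank one, and $S$ is an
invertible self--adjoint operator in $\ker P$. The direct sum refers to
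$H=\im P\oplus\ker P$.
\end{dfn}

\subsection{Graph continuous paths and paths of bounded operators}

\begin{theorem}[Lesch]\label{main}
Let $X$ be $(\cfsa,d_G)$ or $\bfsa_*$. Suppose that $\mu:\Omega(X,Y)\to\Z$ satisfies
Concatenation, Homotopy, and
\begin{itemize}
\item[] Normalization: $\mu=1$ on some simple crossing.
\end{itemize}
Then $\mu=\SF$.
\end{theorem}

The normalizing paths in \cite[Thms.~5.4 and 5.9]{Les} are simple crossings, so both
of those theorems are included.

\begin{proof}
All homotopies below are continuous by Lemma \ref{operations}.

\begin{assert}\label{a-one}
$\mu=1$ on every simple crossing.
\end{assert}

Let $tP_0\oplus S_0$ be the normalizing crossing and $tP\oplus S$ any other one.
Moving $\alpha$ and $\beta$ linearly, we may assume that both are parametrized over
$[-1/2,1/2]$.

Choose unit vectors $v\in\im P$ and $v_0\in\im P_0$ such that $v\ne v_0$ and
$\langle v,v_0\rangle$ is real. Let $Q$ be the orthogonal projection onto the line
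spanned by $v-v_0$, and put
\begin{equation}\label{eq-Us}
   U_s:=I+(e^{i\pi s}-1)Q,\qquad 0\le s\le 1.
\end{equation}
These operators are unitary, $U_0=I$, and the reflection $U_1=I-2Q$ sends $v$ to
$v_0$. Conjugation by $U_s$ thus deforms $tP\oplus S$ into a simple crossing
$tP_0\oplus S_1$.

Proposition \ref{connected}, applied in $\ker P_0$, gives a path $S_s$ of invertible
operators from $S_0$ to $S_1$. Then $tP_0\oplus S_s$ is a homotopy between the two
crossings, and the Assertion follows.

\begin{assert}\label{a-two}
Let $T\in X$, and let $a,b\ge 0$ lie outside $\spec T$. Suppose that
$[0,\max(a,b)]$ misses $\specess T$. Then, on the path $T-\lambda$ with $\lambda$
running from $b$ to $a$, the value of $\mu$ is $N(T,b)-N(T,a)$.
\end{assert}

By Lemma \ref{formal} we may assume $a<b$. Put $k:=N(T,b)-N(T,a)$. The spectral
theorem gives
\[
   T=\diag(\lambda_1,\dots,\lambda_k)\oplus T',\qquad
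   a<\lambda_l<b,\qquad [a,b]\cap\spec T'=\emptyset .
\]
Map the cube $[a,b]^{k+1}$ into $X$ by
\[
   (x_0,x_1,\dots,x_k)\mapsto
   \diag(\lambda_1-x_1,\dots,\lambda_k-x_k)\oplus(T'-x_0).
\]
The vertices are mapped into $Y$. Our path is the image of the diagonal from
$(b,\dots,b)$ to $(a,\dots,a)$. Since the cube is convex, we may replace the diagonal
by the path of $k+1$ edges which lowers the coordinates one after another. The edge
that lowers $x_0$ is mapped into $Y$ and contributes $0$. Each of the other $k$ edges
is mapped to a simple crossing and contributes $1$, by Assertion \ref{a-one}.

\medskip\noindent\textsc{End of the proof.}
Let $f\in\Omega(X,Y)$. Choose $t_j$ and $\eps_j$ as in Definition \ref{def-SF}, and
put $\eps_0:=\eps_{n+1}:=0$. The map $(t,\lambda)\mapsto f(t)-\lambda$ sends
\[
   \Sigma:=\bigcup_{j=1}^n\,[t_{j-1},t_j]\times[0,\eps_j]
\]
into $X$. Consider the staircase in $\Sigma$ with the successive corners
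\[
   (t_0,\eps_0),\ (t_0,\eps_1),\ (t_1,\eps_1),\ (t_1,\eps_2),\ \dots,\
   (t_n,\eps_n),\ (t_n,\eps_{n+1}).
\]
Shrinking its second coordinate linearly to $0$ keeps it in $\Sigma$ and fixes its
endpoints. Hence its image in $X$ is homotopic to $f$.

All corners and all horizontal sides are mapped into $Y$, so only the vertical sides
contribute to $\mu(f)$. Assertion \ref{a-two} evaluates them:
\[
   \mu(f)=\sum_{j=0}^{n}\bigl(N(f(t_j),\eps_j)-N(f(t_j),\eps_{j+1})\bigr).
\]
The terms containing $\eps_0$ and $\eps_{n+1}$ vanish. Pairing the two terms that
contain $\eps_j$, for $j=1,\dots,n$, turns the sum into \eqref{eq-SF}.
\end{proof}

\begin{remark}
Suppose that $\mu$ takes values in any abelian group and satisfies
\emph{Concatenation} and \emph{Homotopy}. The same proof shows that $\mu$ has a
common value $g$ on all simple crossings and that $\mu(f)=\SF(f)\,g$.
\end{remark}

\subsection{Riesz continuous paths}
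Put $F(T):=T(I+T^2)^{-1/2}$ and $d_R(T_1,T_2):=\|F(T_1)-F(T_2)\|$. Let $\cfsa_*$ be
the set of $T\in\csa$ with $F(T)\in\bfsa_*$. The following is the uniqueness
statement of \cite[Cor.~5.12]{Les}.

\begin{theorem}
Theorem \ref{main} also holds for $X=(\cfsa_*,d_R)$.
\end{theorem}

\begin{proof}
It suffices to check the facts of Section \ref{sec-top} for $d_R$. Applying $F$, we
see that a Riesz continuous path in $\cfsa$ which starts in $X$ stays there.

For Lemma \ref{operations}, note that $F$ commutes with direct sums and with unitary
conjugation. Moreover $F(T-\lambda)=h(\lambda,F(T))$, where
\[
   h(\lambda,y):=\frac{y-\lambda w}{\sqrt{w^2+(y-\lambda w)^2}},
   \qquad w:=\sqrt{1-y^2}.
\]
The function $h$ is continuous on $\R\times[-1,1]$. By the continuous functional
calculus, $F(T-\lambda)$ therefore depends continuously on $(\lambda,F(T))$.

For Proposition \ref{connected}, the path from \eqref{eq-As} satisfies
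$F(A_s^{-1})=J(I+A_s^2)^{-1/2}$, so it is Riesz continuous. It ends at a symmetry
with two infinite--dimensional eigenspaces, and these symmetries are joined to each
other as before.
\end{proof}

\subsection{Paths with a fixed domain and paths of matrices}\label{sec-W}
Now $H$ may have finite dimension. Let $W$ be the domain of a self--adjoint operator,
equipped with the graph norm. Let $X$ be the space of self--adjoint Fredholm operators
with domain $W$, with the metric $d_W(T_1,T_2):=\|T_1-T_2\|_{W\to H}$. Here $Y$ need
not be connected, and \cite[Thms.~5.7 and 5.13]{Les} use a stronger normalization.
Both of those theorems are contained in the next one.

\begin{theorem}
Let $\mu:\Omega(X,Y)\to\Z$ satisfy Concatenation and Homotopy. Suppose that, for one
orthogonal projection $P_0$ of rank one with $\im P_0\subset W$, we have $\mu=1$ on
all simple crossings $(tP_0\oplus S)_{|t|\le 1/2}$ in $X$. Then $\mu=\SF$.
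\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{main}. The vectors $v,v_0$ lie in $W$, so $Q$ is
bounded on $W$. Hence the operators $U_s$ of \eqref{eq-Us} and their inverses form
norm continuous paths of automorphisms of $W$, and conjugation by $U_s$ is a homotopy
for $d_W$. It ends at a simple crossing with projection $P_0$, so Assertion
\ref{a-one} holds without Proposition \ref{connected}.

All the other homotopies only reparametrize paths and add norm continuous families of
bounded self--adjoint operators. They are therefore $d_W$--continuous.
\end{proof}

If $\dim H<\infty$ we may take $n=1$ and $\eps_1>\max_t\|f(t)\|$, which gives
\[
   \mu(f)=\rank 1_{[0,\infty)}(f(1))-\rank 1_{[0,\infty)}(f(0)).
\]

\appendix
\section{Existence of subdivisions}

We recall the standard reason why Definition \ref{def-SF} applies to all the paths
considered above. Let $f$ be graph continuous and put $R(t):=(f(t)+i)^{-1}$. Then
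\[
   f(t)-\lambda=\bigl(I-(\lambda+i)R(t)\bigr)(f(t)+i).
\]
So $f(t)-\lambda$ is invertible, respectively Fredholm, exactly when the bounded
operator $I-(\lambda+i)R(t)$ is. Both conditions are thus open in $(t,\lambda)$.

For each $t$ choose $\eps>0$ with $[-\eps,\eps]\cap\spec f(t)\subset\{0\}$. By
openness, this $\eps$ meets the requirements of Definition \ref{def-SF} on a
neighborhood of $t$. Compactness of $[0,1]$ yields the subdivision.

Paths that are continuous for the other metrics are graph continuous. For $d_W$, and
for the norm ($W=H$), this follows by inverting $T+i:W\to H$. For $d_R$ it follows from
\[
   (T+i)^{-1}=F(T)\bigl(I-F(T)^2\bigr)^{1/2}-i\bigl(I-F(T)^2\bigr).
\]

\end{document}
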